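\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}{Definition}

\title{Necessary and sufficient conditions for the\\
asymptotic variance of trie statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the tolls for which the variance of an additive trie
statistic is asymptotically $n$ times a continuous periodic function of
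$\log n$. The criterion involves real arguments only, and it implies
asymptotic normality. For variances of order $n\log n$, we show that the
published two-term expansion is false for a residual set of parameters,
already for the external path length, and we find the exact Diophantine
condition under which it is true. We also treat tolls depending on the
whole subtrie, with no monotonicity or boundedness assumption.
\end{abstract}

\section{Introduction}

A group of items can be taken apart by coin tossing alone: heads separate
from tails, and each subgroup continues until every item is isolated. The
record of this process is a trie. The same rule drives radix sort and
tree protocols for shared channels, and many of the associated costs
satisfy
\begin{equation}\label{rec}
  X_n\stackrel{d}{=}X_{I_n}+X^*_{n-I_n}+T_n\qquad(n\ge2),
\end{equation}
with $X_0=X_1=0$. Here $I_n\sim\Bin(n,p)$, $0<p<1$, $q=1-p$, the sequence
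$(X_n^*)$ is a copy of $(X_n)$, and the two sequences, $I_n$ and the
\emph{toll} $T_n$ are independent. One expects the pattern
\begin{equation}\label{pat}
  \frac{\V(X_n)}{n}=c\log n+P(\log n)+o(1),\qquad P\in\sP.
\end{equation}
In the \emph{rational case} $\log p/\log q\in\mathbb{Q}$, the class $\sP$
consists of the continuous functions of period $d$, where $d$ is the
largest number of which $\log p$ and $\log q$ are integer multiples. In
the \emph{irrational case}, it consists of the constants.

\paragraph{Content of this paper.}
The main theorem of Fuchs, Hwang and Zacharovas \cite[Theorem~4.2]{FHZ}
asserts \eqref{pat}, with explicit Fourier coefficients, when the Poisson
generating functions of the toll satisfy growth conditions in the complex
plane. We determine when \eqref{pat} holds.
\begin{itemize}
\item For $c=0$ we give a necessary and sufficient condition on the toll
(Theorem~\ref{main}). Whenever it holds, the coefficients are those of
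\cite{FHZ} and, unless the toll vanishes, $X_n$ is asymptotically normal.
Theorem~\ref{order} gives a corresponding criterion for every polynomial
growth rate.

\item For $c>0$ the assertion of \cite{FHZ} needs a correction. Let
$\log q/\log p$ be irrational, and let $\delta_k$ be the distance from
$k\log q/\log p$ to the nearest integer. Part (b)(ii) of their theorem is
true if and only if $\log(1/\delta_k)=o(k)$ (Theorem~\ref{range}). The
external path length satisfies \eqref{pat} if and only if
\begin{equation}\label{dio}
  \sqrt{k}\,\exp\Bigl(-\frac{\pi^2k}{\log(1/p)}\Bigr)=o(\delta_k)
  \qquad(k\to\infty).
\end{equation}
For every $p$ we obtain $\V(X_n)=cn\log n+o(n\sqrt{\log n})$, and no
smaller error term is valid for all $p$ (Theorems~\ref{nlogn}
and~\ref{epl}).

\item If the toll is an arbitrary function of the subtrie, then
$\E(T_n^2)=O(n(\log n)^{-2-\ve})$ suffices for \eqref{pat} and a central
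limit theorem. This fails for $\ve=0$ (Theorem~\ref{general}).
\end{itemize}

\paragraph{Earlier work.}
Schachinger gave sufficient conditions on a deterministic toll for a
linear variance \cite{S95} and for asymptotic normality \cite{S01}.
Janson \cite{J22} obtained the variance and a central limit theorem for
differences of increasing additive functionals with bounded tolls, and
Ischebeck \cite{I23} carried this over to PATRICIA tries. Janson's theorem
also covers larger alphabets and higher moments, which we do not
consider. For the path length under Markov sources, Leckey, Neininger and
Szpankowski \cite{LNS} obtained the variance with error
$O(n\sqrt{\log n})$. Flajolet, Roux and Vall\'ee \cite{FRV} showed how
Diophantine properties of $\log p/\log q$ govern the error terms of the
\emph{mean}; for the variance, we find that they decide whether the second
term exists at all.

The corrected Poissonized variance that we use is due to \cite{HFZ,FHZ},
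and the renewal approach to tries to \cite{MR,J12}. A different
real-variable de-Poissonization, based on finite differences, is given by
Zacharovas \cite{Z}.

Section~\ref{s2} fixes the model and Section~\ref{s3} develops the tools.
The variance is analyzed in Section~\ref{s4}, with applications in
Section~\ref{s5}. Section~\ref{s6} deals with limit laws and general
tolls.

\section{Random tries, recurrences and generating functions}\label{s2}

Take $n$ independent binary keys with independent bits, each bit being $0$
with probability $p$. For a finite word $u$, let $p_u$ be the probability
that a key begins with $u$, and let $N_u\sim\Bin(n,p_u)$ count the keys
that do. The internal nodes of the trie are the words with $N_u\ge2$. Put
$T_0=T_1=0$. Then $X_n=\sum_uT_{u,N_u}$, where the $T_{u,m}$ are
independent copies of $T_m$. We assume $\E(T_m^2)<\infty$. The series then
converges in $L^2$, because each level has at most $n$ nonzero terms and
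$\sum_{|u|=j}\PP(N_u\ge2)\le n^2(p^2+q^2)^j$.

For a sequence $A$, write
\[
  \tilde A(z):=\E(A_{\Po(z)}),\qquad
  (\Pi A)_n:=\E(A_{I_n}+A_{n-I_n}).
\]
If $B_0=B_1=0$, the unique solution of $A=\Pi A+B$ with $A_0=A_1=0$ is
\begin{equation}\label{sol}
  A_n=\sum_u\E(B_{N_u}),\qquad\text{and}\qquad
  \tilde A(z)=\sum_u\tilde B(p_uz).
\end{equation}
Let $t_n,v_n$ be the mean and variance of $T_n$, and $\mu_n,\sigma_n^2$
those of $X_n$. Conditioning on $I_n$ gives
\begin{equation}\label{wdef}
  \mu=\Pi\mu+t,\qquad \sigma^2=\Pi\sigma^2+w,\qquad
  w_n:=v_n+\V(\mu_{I_n}+\mu_{n-I_n}).
\end{equation}
We assume that $\E(T_n^2)$ grows at most exponentially. This is necessary
for $\sigma_n^2$ to grow polynomially, since
\begin{equation}\label{wlow}
  \sigma_n^2\ge w_n\ge v_n+\PP(I_n=0)\,\PP(I_n=1)\,(\mu_n-\mu_{n-1})^2
  \qquad(n\ge2).
\end{equation}

As in \cite{FHZ}, let $\tilde f_j$ and $\tilde g_j$ be the Poisson
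generating functions of $\E(X_n^j)$ and $\E(T_n^j)$, and put
\begin{gather*}
  \tilde V_X:=\tilde f_2-\tilde f_1^2-z(\tilde f_1')^2,\qquad
  \tilde V_T:=\tilde g_2-\tilde g_1^2-z(\tilde g_1')^2,\\
  \tilde\phi_2(z):=pqz\bigl(\tilde f_1'(pz)-\tilde f_1'(qz)\bigr)^2.
\end{gather*}
The function $\tilde\phi_2$ is explicit in the toll, because
$\tilde f_1'(z)=\sum_up_u\tilde g_1'(p_uz)$. It vanishes when $p=q$.

\medskip\noindent\textbf{Notation.}
Put $a:=\log(1/p)$, $b:=\log(1/q)$, $h:=pa+qb$ and
$\kappa:=\sqrt{p^2+q^2}$. In the rational case $\chi_k:=2\pi ik/d$; in the
irrational case only $\chi_0:=0$ occurs. We write
\[
  \cB F(z):=F(pz)+F(qz),\qquad \nabla f(x):=f(x-a)-f(x-b),
\]
and $f\simeq g$ if $f(x)-g(x)=P(x)+o(1)$ as $x\to\infty$ for some
$P\in\sP$. Constants $C$ may depend on $p$ and on the toll.

Let $\nu$ be the law with masses $p,q$ at $a,b$, and let
$U:=\sum_{j\ge0}\nu^{*j}$. An almost everywhere continuous function $f$ is
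\emph{directly Riemann integrable} (dRi) if
$\sum_{j\in\mathbb{Z}}\sup_{[j,j+1]}|f|<\infty$. For such $f$, the key
renewal theorem \cite[Ch.~XI]{F} states that, as $x\to\infty$,
\begin{equation}\label{key}
  U*f(x)=\frac dh\sum_{j\in\mathbb{Z}}f(x+jd)+o(1)
  \qquad\text{or}\qquad
  U*f(x)=\frac1h\int_{\mathbb{R}}f+o(1),
\end{equation}
in the rational and the irrational case, respectively. The measure $U$
gives bounded mass to unit intervals. In the rational case
$U\{jd\}\to d/h$ exponentially fast, since its generating function is
rational and has only the simple pole $1$ in the closed unit disc.

\section{Summable functions, asymptotic transfer and Parseval's identity}
\label{s3}

\subsection{Summable functions}

\begin{Def}
For a continuous function $F$ on $(0,\infty)$, let
\[
  \cU_KF(z):=\frac1z\sum_{u:\,p_uz>K}F(p_uz),\qquad
  \|F\|_K:=\limsup_{z\to\infty}|\cU_KF(z)|.
\]
We call $F$ summable, and write $F\in\sS$, if $\|F\|_K\to0$ as
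$K\to\infty$.
\end{Def}

The class $\sS$ is a vector space, and membership depends only on large
$z$. It is invariant under dilations, and $0\le F\le F_1\in\sS$ implies
$F\in\sS$. If $F(z)=O(z^2)$ at $0$, we put $\cU F:=\cU_0F$. With
$\ell(x):=e^{-x}F(e^x)$, we then have $\cU F(e^x)=U*\ell(x)$.

\begin{lem}\label{sum}
Let $F$ be continuous, with $F(z)=O(z^2)$ at $0$.
\begin{itemize}
\item[(i)] $F\in\sS$ if and only if $\cU F(z)=P(\log z)+o(1)$ for some
$P\in\sP$. In this case $F(z)=o(z)$, and $P(x)$ equals
$\frac dh\sum_j\ell(x+jd)$ or the improper integral $\frac1h\int\ell$,
respectively.
\item[(ii)] If $\ell$ is dRi, then $F\in\sS$. In the rational case,
$F\in\sS$ if and only if $\sum_{j\ge0}\ell(x+jd)$ converges uniformly on
$[0,d]$.
\item[(iii)] If $0\le F\in\sS$, then
$\sum_u\kappa^{|u|}F(p_uz)\in\sS$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{key}, $\cU F(z)-\cU_KF(z)=P_K(\log z)+o(1)$, where $P_K$ is the
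sum or integral in (i) restricted to arguments at most $\log K$. Each
$P_K$ is periodic or constant, so
$\sup|P_K-P_{K'}|\le\|F\|_K+\|F\|_{K'}$. If $F\in\sS$, then $P_K$
converges uniformly to some $P$, and $\cU F(z)=P(\log z)+o(1)$. In the
rational case the series converges uniformly on $[0,d]$, so $P$ is
continuous.

Conversely, let $Y:=U*\ell=P+o(1)$ with $P\in\sP$. Then
$\ell=Y-\nu*Y\to0$. In the rational case, telescoping gives
\[
  P_K(x)=\frac dh\sum_{y\in x+d\mathbb{Z}}Y(y)
  \bigl(p\mathbf{1}_{\{0\le\log K-y<a\}}
  +q\mathbf{1}_{\{0\le\log K-y<b\}}\bigr).
\]
In the irrational case the same holds with $d\sum$ replaced by an
integral. Since $pa+qb=h$, we get $\|F\|_K\le\sup|P-P_K|\to0$. This proves
(i).

The first claim in (ii) holds because $U$ gives bounded mass to unit
intervals. For the second, necessity was shown above, and sufficiency
follows from
\[
  \cU_KF(e^x)=\frac dh
  \sum_{\substack{y\in x+d\mathbb{Z}\\ \log K<y\le x}}\ell(y)
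  +O\Bigl(\sup_{y>\log K}|\ell(y)|\Bigr).
\]
In (iii), $\cU F$ is bounded and
$\sum_u\kappa^{|u|}p_u=(1-\kappa)^{-1}$. Applying $\cU_K$ to the function
in question gives $\sum_u\kappa^{|u|}p_u\,(\cU_{p_uK}F)(p_uz)$. Let
$z\to\infty$ and then $K\to\infty$, using the reverse Fatou lemma and
dominated convergence.
\end{proof}

\subsection{Asymptotic transfer}

Put $L(x):=\log(1+e^x)$ and $\lambda:=L-\nu*L$. Then $U*\lambda=L$.
Moreover $\lambda(x)=h+O(e^{-x})$ at $+\infty$ and $\lambda(x)=O(e^x)$ at
$-\infty$.

\begin{prop}\label{transfer}
Let $A=\Pi A+B$ be as in \eqref{sol}, and let $c\in\mathbb{R}$.
\begin{itemize}
\item[(a)] If $B_n/n$ converges, then $A_n=\tilde A(n)+o(n)$.
\item[(b)] We have $A_n/n=c\log n+P(\log n)+o(1)$ for some $P\in\sP$ if
and only if $B_n/n\to ch$ and $\tilde B(z)-chz\in\sS$. In this case
$\tilde A(z)/z$ has the same expansion for real $z\to\infty$.
\end{itemize}
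\end{prop}

\begin{proof}
(a) Put $\beta_m:=B_{m+1}/(m+1)$. By \eqref{sol},
\[
  \frac{A_n-\tilde A(n)}n=\sum_up_u
  \bigl(\E\beta_{\Bin(n-1,p_u)}-\E\beta_{\Po(np_u)}\bigr).
\]
Each term tends to $0$. The total variation distance between
$\Bin(n-1,x)$ and $\Po((n-1)x)$ is at most $x$ \cite{BH}, and so is the
distance between $\Po((n-1)x)$ and $\Po(nx)$. Thus the terms are
$O(p_u^2)$ uniformly in $n$, and dominated convergence applies.

(b) Apply Lemma~\ref{sum} to $\tilde B(z)-cz\lambda(\log z)$. It shows
that $\tilde B(z)-chz\in\sS$ if and only if $\tilde A(e^x)e^{-x}\simeq cx$.
With (a), this proves sufficiency. For necessity, put
$\alpha_m:=A_{m+1}/(m+1)$. Then
\begin{equation}\label{avg}
  \frac{\tilde A(z)}z=\E\alpha_{\Po(z)},\qquad
  \frac{(\Pi A)_n}n=p\,\E\alpha_{\Bin(n-1,p)}+q\,\E\alpha_{\Bin(n-1,q)}.
\end{equation}
For each variable $N$ occurring here, $\log(N+1)-\log\E N\to0$ in $L^1$.
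Also $P$ is uniformly continuous and has periods $a$ and $b$. Hence
$\tilde A(z)/z$ has the stated expansion, and
$(\Pi A)_n/n=A_n/n-ch+o(1)$.
\end{proof}

\subsection{Parseval's identity}

Let $N\sim\Po(z)$, and let $A$ grow at most exponentially. Expanding in
Charlier polynomials gives the classical identity
\begin{equation}\label{pars}
  \E(A_N^2)=\sum_{k\ge0}\frac{z^k}{k!}\tilde A^{(k)}(z)^2.
\end{equation}
We keep the terms of order at least two:
\[
  R_A(z):=\sum_{k\ge2}\frac{z^k}{k!}\tilde A^{(k)}(z)^2
  =\E\bigl(A_N-\tilde A(z)-\tilde A'(z)(N-z)\bigr)^2.
\]
Thus $\sqrt{R_A(z)}$ is a seminorm in $A$, and
\begin{equation}\label{split}
  \tilde V_T=\tilde v+R_t,\qquad
  \tilde V_X(z)=R_\mu(z)+\sum_u\tilde w(p_uz).
\end{equation}
We also need the bound
\begin{equation}\label{dom}
  \PP(\Bin(n,x)=m)\le C\,\PP(\Po(nx)=m)\qquad(0<x\le\max\{p,q\}).
\end{equation}
Indeed, the ratio of the two probabilities is
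$\PP(\Po(n-nx)=n-m)/\PP(\Po(n)=n)$, which is $O((1-x)^{-1/2})$ by
Stirling's formula.

\section{Asymptotic variance}\label{s4}

\subsection{The order of the variance}

Everything rests on comparing $\tilde w$ with nonnegative functions
determined by the toll.

\begin{lem}\label{comp}
For every toll, every $z>0$ and every $n\ge1$,
\begin{gather}
  2pq\,\cB R_\mu\le\tilde w-\tilde v-\tilde\phi_2\le\cB R_\mu,\label{c1}\\
  R_t\le2R_\mu+2\cB R_\mu,\qquad
  R_\mu(z)\le\frac1{1-\kappa}\sum_u\kappa^{|u|}R_t(p_uz),\label{c2}\\
  \Bigl|\sqrt{w_n-v_n}-\sqrt{\tilde\phi_2(n)}\Bigr|
  \le C\sqrt{\cB R_\mu(n)}.\label{c3}
\end{gather}
\end{lem}

\begin{proof}
The Poisson generating function of $\Pi\mu$ is $\cB\tilde f_1$. For
$k\ge2$, the Cauchy--Schwarz inequality gives
$(p^kx+q^ky)^2\le\kappa^2(p^kx^2+q^ky^2)$. Hence
\begin{equation}\label{contr}
  R_{\Pi\mu}\le\kappa^2\,\cB R_\mu.
\end{equation}
Let $N'\sim\Po(pz)$ and $N''\sim\Po(qz)$ be independent, and let
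$N=N'+N''$. The law of total variance and \eqref{pars} yield
\[
  \tilde w-\tilde v=\V(\mu_{N'})+\V(\mu_{N''})-\V((\Pi\mu)_N)
  =\tilde\phi_2+\cB R_\mu-R_{\Pi\mu},
\]
where $\tilde\phi_2$ collects the terms with $k=1$. Since
$1-\kappa^2=2pq$, this proves \eqref{c1}.

The relation $\mu=t+\Pi\mu$ and \eqref{contr} give the first part of
\eqref{c2}. They also give
\[
  R_\mu\le\frac{R_t}{1-\kappa}+\frac{R_{\Pi\mu}}{\kappa}
  \le\frac{R_t}{1-\kappa}+\kappa\,\cB R_\mu.
\]
Iterating proves the second part, because $R_\mu(z)=O(z^2)$ at $0$.

For \eqref{c3}, write
$\mu_m=\tilde f_1(pn)+\tilde f_1'(pn)(m-pn)+e_m$. By \eqref{dom},
$\E(e_{I_n}^2)\le CR_\mu(pn)$. Treat $\mu_{n-I_n}$ in the same way, with
$q$ in place of $p$. The two affine parts add up to a variable of variance
$\tilde\phi_2(n)$, and the triangle inequality finishes the proof.
\end{proof}

\begin{thm}\label{order}
Let $\Sigma(z):=\sum_u(\tilde V_T+\tilde\phi_2)(p_uz)$. For every toll,
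\[
  \frac{pq}2\,\Sigma(z)\le\tilde V_X(z)\le\frac{\Sigma(z)}{(1-\kappa)^2},
  \qquad \V(X_n)\le v_n+C\,\Sigma(n).
\]
If $\omega(z)=z^\alpha(\log z)^\beta$ with $\alpha\ge1$, then
$\V(X_n)=O(\omega(n))$ if and only if $v_n=O(\omega(n))$ and
$\Sigma(z)=O(\omega(z))$.
\end{thm}

\begin{proof}
Summing \eqref{c2} over the points $p_uz$ gives
$\frac14\cU R_t\le\cU R_\mu\le(1-\kappa)^{-2}\cU R_t$. The bounds on
$\tilde V_X$ now follow from \eqref{split} and \eqref{c1}. By \eqref{c3}
and \eqref{c1}, $w_n\le v_n+C\tilde w(n)$. By \eqref{dom},
$\E(w_{N_u})\le C\tilde w(p_un)$ for nonempty $u$. Hence
$\sigma_n^2\le v_n+C\tilde V_X(n)$.

It remains to prove necessity in the last claim. If
$\sigma_n^2=O(\omega(n))$, then $v_n=O(\omega(n))$ and
$\sum_u\tilde w(p_uz)=O(\omega(z))$. Since
$2pqR_\mu(z)\le\tilde w(z/p)$, we get $\tilde V_X(z)=O(\omega(z))$.
\end{proof}

\subsection{A characterization of the periodic pattern}

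Consider the condition
\begin{equation}\tag{H}
  v_n=o(n)\qquad\text{and}\qquad\tilde V_T\in\sS.
\end{equation}
Following \cite{FHZ}, let $G(s)$ be the Mellin transform of
$\tilde V_X-\cB\tilde V_X$. We write the Fourier series of $P$ as
$\sum_k\hat P_ke^{-\chi_kx}$.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] The pattern \eqref{pat} holds with $c=0$ if and only if
\textup{(H)} holds and $\tilde\phi_2\in\sS$. In this case, unless all
$T_n$ vanish almost surely, $P$ is strictly positive and
$(X_n-\mu_n)/\sigma_n$ converges in distribution to $N(0,1)$.
\item[(b)] Under \textup{(H)}, the pattern \eqref{pat} holds with a given
$c$ if and only if $\tilde\phi_2(z)-chz\in\sS$.
\item[(c)] If \textup{(H)} and \eqref{pat} hold, then
\begin{align*}
  \hat P_0&=\lim_{\ve\downarrow0}
  \Bigl(\frac{G(-1-\ve)}h-\frac c\ve\Bigr)+\frac{c(pa^2+qb^2)}{2h},\\
  \hat P_k&=\lim_{\ve\downarrow0}\frac{G(-1-\ve+\chi_k)}h\qquad(k\ne0).
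\end{align*}
\end{itemize}
\end{thm}

For $p=q=1/2$, part (a) takes a simple form. The pattern holds with $c=0$
if and only if $\V(T_n)=o(n)$ and $\sum_{j\ge0}2^{-j}\tilde V_T(2^jz)$
converges uniformly on $[1,2]$.

\begin{proof}
Assume (H). Then $\tilde v,R_t\in\sS$ by \eqref{split}. From \eqref{c2},
Lemma~\ref{sum} and \eqref{c1} we get
\begin{equation}\label{underH}
  R_\mu\in\sS,\qquad R_\mu(z)=o(z),\qquad
  \tilde w-\tilde\phi_2\in\sS.
\end{equation}
If $\tilde\phi_2(z)-chz\in\sS$, then $\tilde\phi_2(z)/z\to ch$ by
Lemma~\ref{sum}(i), and so $w_n/n\to ch$ by \eqref{c3}. Both directions of
(b) now follow from Proposition~\ref{transfer}(b).

Sufficiency in (a) is a case of (b). Conversely, if \eqref{pat} holds with
$c=0$, then $w_n=o(n)$ and $\tilde w\in\sS$ by
Proposition~\ref{transfer}(b). Hence $v_n=o(n)$. By \eqref{c1}, the
nonnegative functions $\tilde v$, $\tilde\phi_2$ and $R_\mu(pz)$ are
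summable. By \eqref{c2}, so is $R_t$, and (H) follows.

If $w\not\equiv0$, then $\tilde w>0$, so $P>0$ by Lemma~\ref{sum}(i). If
$w\equiv0$, then \eqref{wlow} forces $v\equiv\mu\equiv0$, and the toll
vanishes. Normality is proved in Section~\ref{s61}.

For (c), Proposition~\ref{transfer}(b) with \eqref{split} and
\eqref{underH} gives $\tilde V_X(z)/z=c\log z+P(\log z)+o(1)$. The Mellin
transform of $\tilde V_X$ at $s=-1-\ve+\chi_k$ is therefore
\[
  \frac{c}{\ve^{2}}\,\mathbf{1}_{\{k=0\}}+\frac{\hat P_k+o(1)}{\ve}
  \qquad(\ve\downarrow0).
\]
To obtain $G(s)$, multiply by
$1-p^{-s}-q^{-s}=h\ve-\frac12(pa^2+qb^2)\ve^2+O(\ve^3)$.
\end{proof}

\subsection{Asymptotically linear tolls}

We now make the criterion concrete under the assumption that, for some
$\gamma\in\mathbb{R}$,
\begin{equation}\label{lin}
  \sum_{j\ge0}\ \sup_{2^j\le z\le2^{j+1}}|\tilde g_1'(z)-\gamma|<\infty.
\end{equation}

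\begin{thm}\label{nlogn}
Assume \textup{(H)} and \eqref{lin}, and let
$c=\gamma^2pq\log^2(p/q)/h^3$.
\begin{itemize}
\item[(a)] If $\gamma=0$, or in the rational case, \eqref{pat} holds.
\item[(b)] In all cases, $\V(X_n)=cn\log n+o(n\sqrt{\log n})$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\psi(x):=\tilde g_1'(e^x)$, $D:=\nabla(U*\psi)$ and
$\vartheta:=\gamma(b-a)/h$. Then $\tilde\phi_2(e^x)=pq\,e^xD(x)^2$ and
$c=pq\vartheta^2/h$. The function $\psi_0:=\psi-\gamma\lambda/h$ is
continuous and dRi, and it is $O(e^x)$ at $-\infty$. Hence $H:=U*\psi_0$
is continuous, bounded and $O(e^x)$ at $-\infty$, with $H\simeq0$ and
$\nabla H\to0$.

Since $\nu*H=H-\psi_0$, we have
\[
  pq(\nabla H)^2=\nu*H^2-(\nu*H)^2
  =(2H\psi_0-\psi_0^2)-(H^2-\nu*H^2).
\]
Consequently
\begin{equation}\label{square}
  pq\,U*(\nabla H)^2=U*(2H\psi_0-\psi_0^2)-H^2\simeq0.
\end{equation}
Now $D=\nabla H+\frac\gamma h\nabla L$, and
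$\frac\gamma h\nabla L-\frac\vartheta h\lambda=O(e^{-|x|})$. It follows
that
\[
  D^2=(\nabla H)^2+2\vartheta\nabla H+\frac{\vartheta^2}h\lambda
  +O(e^{-|x|}).
\]
Together with \eqref{underH} and \eqref{square}, this gives
\begin{equation}\label{Om}
  \cU\tilde w(e^x)\simeq cx+2pq\vartheta\,\Omega(x),\qquad
  \Omega:=U*\nabla H\simeq U*D-\frac{\vartheta x}h.
\end{equation}
Moreover $D\to\vartheta$, so $w_n/n\to ch$ by \eqref{c3}. By
Proposition~\ref{transfer}(a), $\sigma_n^2/n=\cU\tilde w(n)+o(1)$.

If $\gamma=0$, we are done. In the rational case, $\nabla H$ is the
convolution of $\psi_0$ with the summable sequence
$U\{jd-a\}-U\{jd-b\}$. It is therefore dRi, and $\Omega\simeq0$. This
proves (a).

For (b), put $F(z):=z(\nabla H)(\log z)^2$. By \eqref{square} and
Lemma~\ref{sum}(i), $F\in\sS$. Split $\nabla H$ at $\log K$ and apply the
Cauchy--Schwarz inequality to the upper part:
\[
  |\Omega(x)|\le O_K(1)+\bigl(U[0,x]\cdot\cU_KF(e^x)\bigr)^{1/2}
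  \qquad(K\ge1).
\]
Since $U[0,x]=O(x)$ and $K$ is arbitrary, $\Omega(x)=o(\sqrt x)$.
\end{proof}

\subsection{Resonances in the irrational case}

In this subsection $b/a$ is irrational, (H) and \eqref{lin} hold, and
$\gamma\ne0$. By \eqref{Om} and Proposition~\ref{transfer}, the pattern
\eqref{pat} holds if and only if $U*D(x)-\vartheta x/h$ converges. For
$0<\Re s<1$,
\begin{equation}\label{lap}
  \int_{\mathbb{R}}U*D(x)\,e^{-sx}\dd x
  =\frac{\hat\psi(s)\hat\nabla(s)}{\Lambda(s)^2},
\end{equation}
where
\[
  \Lambda(s):=1-pe^{-as}-qe^{-bs},\quad
  \hat\nabla(s):=e^{-as}-e^{-bs},\quad
  \hat\psi(s):=(1+s)G_1(-1-s),
\]
and $G_1$ is the Mellin transform of $\tilde g_1$. The zeros of $\Lambda$
are in general \emph{double} poles of \eqref{lap}. This is why their total
contribution need not be $o(1)$, as it is taken to be in \cite{FHZ}.

These zeros are studied in \cite{FFH,FRV}; we prove the facts we need. Put
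$\xi_k:=2\pi k/a$, and recall that
$\delta_k=\operatorname{dist}(kb/a,\mathbb{Z})$.

\begin{lem}\label{zeros}
For every sufficiently small $\varrho>0$ there are $\delta_*>0$ and
$\eta\in(0,\varrho)$ with the following properties. If
$\delta_k<\delta_*$, then $\Lambda$ has exactly one zero $s_k$ in the disc
$|s-i\xi_k|\le\varrho$, and $|\Lambda(s)|\asymp|s-s_k|$ there. Uniformly
in $k$,
\[
  |s_k-i\xi_k|\le\min\{C\delta_k,\varrho/2\},\qquad
  |\hat\nabla(s_k)|\asymp\delta_k,\qquad
  \eta_k:=-\Re s_k\asymp\delta_k^2.
\]
Outside these discs, $|\Lambda|$ is bounded away from $0$ in the strip
$|\Re s|\le\eta$.
\end{lem}

\begin{proof}
Write $s=i\xi_k+y$ with $|\Im y|\le\pi/a$, and $kb/a\equiv\beta\pmod1$ with
$|\beta|=\delta_k$. Then $\Lambda(s)=1-pe^{-ay}-qe^{-by-2\pi i\beta}$. For
$\Re y=0$ and $|\beta|\le\frac12$, this function of $(y,\beta)$ vanishes
only at $(0,0)$, where its $y$-derivative is $h$. The implicit function
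theorem gives a unique nearby zero $y=-2\pi iq\beta/h+O(\beta^2)$.
Compactness gives the bounds on $|\Lambda|$.

At this zero, $\hat\nabla(s_k)=2\pi ia\beta/h+O(\beta^2)$. Finally, since
$pe^{-as_k}+qe^{-bs_k}=1$,
\[
  pq|\hat\nabla(s_k)|^2=pe^{2a\eta_k}+qe^{2b\eta_k}-1
  =2h\eta_k+O(\eta_k^2).\qedhere
\]
\end{proof}

\begin{prop}\label{res}
\begin{itemize}
\item[(a)] If \eqref{pat} holds, then $\hat\psi(-\bar s_k)=o(\delta_k)$ as
$\delta_k\to0$, $k\ge1$.
\item[(b)] Suppose that $\tilde g_1(z)=\gamma z+O(|z|^\alpha)$ as
$z\to\infty$ in a sector $|\arg z|\le\theta<\pi/2$, where $\theta>0$ and
$\alpha<1$. For $k\ge1$, put $r_k:=k|G_1(-1+i\xi_k)|/\delta_k$. Then
\eqref{pat} implies $r_k\to0$. Conversely, \eqref{pat} holds if
\begin{equation}\label{group}
  \sum_{k\ge1:\ 2^{-m-1}<\delta_k\le2^{-m}}r_k\longrightarrow0
  \qquad(m\to\infty).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
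(a) Fix a constant $C_0$ and put
$\Xi(x):=U*D(x)-(\vartheta x/h+C_0)\mathbf{1}_{\{x>0\}}$. Evaluate
\eqref{lap} at $s=-\bar s_k=s_k+2\eta_k$. For small $\delta_k$ we have
$|\Lambda(s)|\le C\delta_k^2$ and $|\hat\nabla(s)|\ge\delta_k/C$ at this
point. Also $|s|$ is bounded away from $0$, and $\Xi(x)=O(e^x)$ at
$-\infty$. Therefore
\begin{equation}\label{mirror}
  |\hat\psi(-\bar s_k)|\le C\delta_k^3
  \Bigl(1+\int_0^\infty|\Xi(x)|e^{-\eta_kx}\dd x\Bigr).
\end{equation}
Under \eqref{pat} we can choose $C_0$ so that $\Xi\to0$. The integral is
then $o(\delta_k^{-2})$.

(b) The function $\tilde g_1(z)-\gamma z(1-e^{-z})$ is $O(|z|^2)$ at $0$.
Increasing $\alpha$ if necessary, it is $O(|z|^\alpha)$ at infinity in the
sector, with $0<\alpha<1$. By \cite[Prop.~5]{FGD}, its Mellin transform is
analytic in $-2<\Re s<-\alpha$ and is $O(e^{-\theta|\Im s|})$ in closed
substrips. The Mellin transform of $z(1-e^{-z})$ is $-\Gamma(s+1)$. So
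$\hat\psi$ is meromorphic in a strip around the imaginary axis and decays
exponentially there. Its only pole is a simple pole at $0$, with residue
$\gamma$.

Take $\varrho$ small enough for this strip. For some $\theta'>0$, both
$\hat\psi$ and $\hat\psi'$ are $O(e^{-\theta'|k|})$ on the $k$th disc,
$k\ne0$. Hence
\begin{equation}\label{near}
  \hat\psi(s_k),\ \hat\psi(-\bar s_k)
  =\hat\psi(i\xi_k)+O(\delta_ke^{-\theta'|k|}),\qquad
  |\hat\psi(i\xi_k)|\asymp r_{|k|}\delta_k.
\end{equation}
If \eqref{pat} holds, then (a) shows that $r_k\to0$ along any sequence
with $\delta_k\to0$. If $\delta_k$ stays away from $0$, then $r_k\to0$ by
the exponential decay. This proves necessity.

For sufficiency, invert \eqref{lap} and move the line of integration to
$\Re s=-\eta$, passing to the left of the discs of Lemma~\ref{zeros}. The
new integral is $O(e^{-\eta x})$. The residue at $0$ is $\vartheta x/h$
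plus a constant. The residue at $s_k$, $k\ne0$, is
\[
  \Bigl(x\,\frac{\hat\psi(s_k)\hat\nabla(s_k)}{\Lambda'(s_k)^2}
  +O(e^{-\theta'|k|})\Bigr)e^{s_kx}.
\]
The $O$-terms sum to $o(1)$ by dominated convergence, since $\Re s_k<0$.
By \eqref{near}, the remaining terms sum to at most
\[
  C\sum_{k\ge1}(r_k+e^{-\theta'k})\,\delta_k^2x\,e^{-\delta_k^2x/C}
  \le C\sum_{m\ge1}E_m\,4^{-m}x\,e^{-4^{-m-1}x/C},
\]
where $E_m$ is the sum of $r_k+e^{-\theta'k}$ over the range in
\eqref{group}. Each $E_m$ is finite, and $E_m\to0$ by assumption. The
weights multiplying the $E_m$ have a bounded sum, and each tends to $0$ as
$x\to\infty$. So the right side is $o(1)$, and $U*D(x)-\vartheta x/h$
converges.
\end{proof}

\section{Applications}\label{s5}

\subsection{Admissible tolls}\label{s51}

An entire function $\tilde g$ is \emph{JS-admissible} if it grows
polynomially in a sector around the positive axis, and
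$e^z\tilde g(z)=O(e^{(1-\ve)|z|})$ outside that sector. Theorem~4.2 of
\cite{FHZ} assumes that $\tilde g_1,\tilde g_2$ are JS-admissible and that
$\tilde V_T=O(|z|^\alpha)$ in the sector, for some $\alpha<1$. Its three
cases are:
\begin{itemize}
\item[](a)\quad $p=q$ and $\tilde g_1=O(|z|)$;
\item[](b)(i)\quad $p\ne q$ and $\tilde g_1=O(|z|^\alpha)$;
\item[](b)(ii)\quad $p\ne q$ and $\tilde g_1=z+O(|z|^\alpha)$.
\end{itemize}

These assumptions imply (H). Indeed, $\tilde V_T\in\sS$ by
Lemma~\ref{sum}(ii). Since $\tilde g_2=O(|z|^2)$, the Poisson--Charlier
expansion \cite[Prop.~3.1]{FHZ} gives
\[
  \E(T_n^2)=\tilde g_2(n)-\tfrac n2\tilde g_2''(n)+O(1),\qquad
  t_n=\tilde g_1(n)-\tfrac n2\tilde g_1''(n)+O(n^{-1}).
\]
With Cauchy's estimates, this yields $v_n=\tilde V_T(n)+O(1)=o(n)$.
Cauchy's estimates also give \eqref{lin} in the cases (b). Thus
Theorems~\ref{main} and~\ref{nlogn} contain (a), (b)(i) and the rational
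case of (b)(ii).

The criterion also locates thresholds beyond this class. Applying
\eqref{pars} to the second difference $\Delta^2t$ gives, for
$N\sim\Po(z)$,
\[
  \tfrac12z^2(\E\Delta^2t_N)^2\le R_t(z)\le\tfrac12z^2\,\E(\Delta^2t_N)^2.
\]
For $T_n=n^{3/2}(\log n)^{-\beta}$, we get
$\tilde V_T(z)\sim\frac9{32}z(\log z)^{-2\beta}$. When $p=q$, the pattern
\eqref{pat} therefore holds with $c=0$ exactly for $\beta>1/2$.

\subsection{External path length}

The external path length has $T_n=n$, so that
$\tilde g_1(z)=z(1-e^{-z})$ and $G_1(s)=-\Gamma(s+1)$. Condition (H) holds,
and \eqref{lin} holds with $\gamma=1$.

\begin{thm}\label{epl}
Let $X_n$ be the external path length, and let $c=pq\log^2(p/q)/h^3$.
\begin{itemize}
\item[(a)] In the irrational case, \eqref{pat} holds if and only if
\eqref{dio} holds.
\item[(b)] Let $\rho_n>0$ tend to $0$. For a residual set of $p\in(0,1)$,
\[
  \limsup_{n\to\infty}
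  \frac{|\V(X_n)-cn\log n|}{\rho_n\,n\sqrt{\log n}}=\infty.
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) By Stirling's formula, $r_k\asymp\sqrt k\,e^{-\pi^2k/a}/\delta_k$, so
\eqref{dio} says that $r_k\to0$. The numerators decay geometrically. The
sum in \eqref{group} is therefore $O(r_{k_m})$, where $k_m$ is the least
index in its range, and $k_m\to\infty$. Apply Proposition~\ref{res}(b).

(b) Define, independently of $p$,
\begin{gather*}
  \rho^*(x):=1+\E\bigl(\rho_{N+1}\sqrt{\log(N+1)}\bigr),
  \qquad N\sim\Po(e^x),\\
  \rho^{**}(\delta):=\sup_{0<y\le\delta}y^{3/2}
  \int_0^\infty\rho^*(x)e^{-yx}\dd x.
\end{gather*}
Since $\rho^*(x)=o(\sqrt x)$, we have $\rho^{**}(\delta)\to0$ as
$\delta\to0$. Choose $0<\ve_k\le1/k$ with $\rho^{**}(\ve_k)<e^{-k^2}$. The
map $p\mapsto b/a$ is a homeomorphism onto $(0,\infty)$. For each $k_0$,
the set of ratios with $\delta_k<\ve_k$ for some $k\ge k_0$ is open and
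contains every positive rational. Hence, for a residual set of $p$, the
ratio $b/a$ is irrational and $\delta_k<\ve_k$ infinitely often.

Take such a $p$, and suppose that the upper limit is finite. By
\eqref{avg} and \eqref{Om}, $\Xi(x)=O(\rho^*(x))$ for $x>0$. For the large
$k$ just described, $\eta_k\le\delta_k$, so \eqref{mirror} gives
\[
  |\hat\psi(-\bar s_k)|\le C\rho^{**}(\delta_k)\le Ce^{-k^2}.
\]
But $\hat\psi(s)=-(1+s)\Gamma(-s)$, so $|\hat\psi(-\bar s_k)|\ge e^{-Ck}$
by Stirling's formula. This is a contradiction.
\end{proof}

Thus \cite[Theorem~5.3]{FHZ} fails for a residual set of $p$. The
exceptional set has measure zero, by the Borel--Cantelli lemma. It
contains no algebraic $p$, because then $\delta_k\ge(k+1)^{-C}$ in the
irrational case, by the bounds for linear forms in logarithms
\cite[Ch.~3]{B}.

\subsection{The range of validity of the two-term expansion}

\begin{thm}\label{range}
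Let $p\ne q$.
\begin{itemize}
\item[(a)] The pattern \eqref{pat} holds for all tolls in case
\textup{(b)(ii)} of Section~\ref{s51} if and only if $b/a$ is rational or
$\log(1/\delta_k)=o(k)$.
\item[(b)] It holds for all deterministic tolls $T_n=n+O(1)$ if and only
if $b/a$ is rational.
\end{itemize}
\end{thm}

\begin{proof}
The tolls in (b) satisfy $\tilde V_T(z)=O(1)$ and
$\tilde g_1'(z)=1+O(z^{-1/2})$, by \eqref{pars}. So (H) and \eqref{lin}
hold in both parts, and Theorem~\ref{nlogn} settles the rational case. Let
$b/a$ be irrational.

(a) If $\log(1/\delta_k)=o(k)$, then $\sum r_k<\infty$ by the exponential
decay of $G_1$, and \eqref{group} follows. Otherwise
$\delta_k\le e^{-\ve k}$ infinitely often, for some $\ve>0$. Choose
$\tau\in(0,\pi/2)$ with $2\pi(\pi/2-\tau)/a<\ve$, and put
$\zeta:=e^{i\tau}\cos\tau$. Then $|1-\zeta|=\sin\tau<1$. Take
\[
  T_n:=n+n\,\Re\bigl((1-\zeta)^{n-1}\bigr)\qquad(n\ge2).
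\]
Both $\tilde g_1-z$ and $\tilde g_2-z^2-z$ are finite linear combinations
of terms $z^je^{-(1-y)z}$ with $|y|<1$. So $\tilde g_1,\tilde g_2$ are
JS-admissible, and $\tilde g_1-z$ and $\tilde V_T$ are exponentially small
in a narrow sector. Moreover
\[
  G_1(s)=\Gamma(s+1)
  \bigl(\tfrac12\zeta^{-s-1}+\tfrac12\bar\zeta^{-s-1}-2\bigr).
\]
Hence $|G_1(-1+i\xi)|\asymp\xi^{-1/2}e^{-(\pi/2-\tau)\xi}$ as
$\xi\to\infty$. It follows that $r_k$ is unbounded, so \eqref{pat} fails.

(b) Suppose that \eqref{pat} holds for every toll $n+\tau_n$ with
$\tau\in\ell^\infty$. Let $k$ run through the infinitely many indices with
$\delta_k\le1/k$, and put $s=-\bar s_k$. Apply Proposition~\ref{res}(a) to
the tolls $n+\tau_n$ and $n$, and subtract:
\[
  \frac{1+s}{\delta_k}\sum_{m\ge2}\frac{\Gamma(m-1-s)}{m!}\,\tau_m
  \longrightarrow0\qquad\text{for every }\tau\in\ell^\infty.
\]
By Schur's theorem, a weakly null sequence in $\ell^1$ is norm null. So
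the $\ell^1$ norms of these coefficient sequences tend to $0$.

However, $\Im s\asymp k$ and $\Re s=O(k^{-2})$. The product formula
\[
  \frac{|\Gamma(y+i\xi)|^2}{\Gamma(y)^2}
  =\prod_{j\ge0}\Bigl(1+\frac{\xi^2}{(y+j)^2}\Bigr)^{-1}
\]
shows that $|\Gamma(m-1-s)|/m!\asymp k^{-4}$ for $k^2\le m\le2k^2$. The
norms are thus at least $1/(Ck\delta_k)\ge1/C$, a contradiction.
\end{proof}

\section{Further extensions}\label{s6}

We now let the toll $\varphi_u$ at a node $u$ be a fixed function of the
whole subtrie at $u$, and possibly of i.i.d.\ auxiliary variables, one
attached to each node. It vanishes if $N_u<2$. Put $X_n:=\sum_u\varphi_u$,
and let $T_n$ be the toll at the root. The model \eqref{rec} is a special
case. We keep the earlier notation and the growth assumption on
$\E(T_n^2)$, and now \emph{define} $w:=\sigma^2-\Pi\sigma^2$.

\subsection{Buckets and asymptotic normality}\label{s61}

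We use bucket tries, which also appear as a tool in \cite{J22}. Fix
$M\ge2$, and call $u$ a \emph{bucket} if it is a minimal word with
$N_u\le M$. Let $X(u)$ be the sum of the tolls in the subtrie at $u$, and
put
\[
  Z_n^M:=\sum_{\text{buckets }u}\bigl(X(u)-\mu_{N_u}\bigr).
\]
Given the buckets and their sizes, the summands are independent and
centered.

\begin{prop}\label{bucket}
Suppose that
\begin{equation}\label{approx}
  \lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\,
  \E\bigl(X_n-\mu_n-Z_n^M\bigr)^2=0.
\end{equation}
Then \eqref{pat} holds with $c=0$ and
$\hat P_k=h^{-1}\sum_{m\ge2}w_m\Gamma(m-1+\chi_k)/m!$. Moreover, for each
real $y$,
\[
  \E\,e^{iy(X_n-\mu_n)/\sqrt n}=e^{-y^2P(\log n)/2}+o(1).
\]
\end{prop}

\begin{proof}
The sequence $A_n:=\V(Z_n^M)$ equals $\sigma_n^2$ for $n\le M$ and
$(\Pi A)_n$ for $n>M$. Thus $A=\Pi A+B$ with
$B_m=w_m\mathbf{1}_{\{m\le M\}}$. By Proposition~\ref{transfer},
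$A_n/n=P_M(\log n)+o(1)$ with $P_M\in\sP$. By Lemma~\ref{sum}(i), the
Fourier coefficients of $P_M$ are the stated series truncated at $M$.
Condition \eqref{approx} and the triangle inequality show that
$\sqrt{P_M}$ is uniformly Cauchy, and that \eqref{pat} holds with
$P=\lim P_M$.

Let $C_{n,m}$ count the buckets of size $m$, where $2\le m\le M$.
Inserting a key either enlarges one bucket or replaces it by at most $M+1$
nonempty buckets. So changing one key changes $C_{n,m}$ by $O(M)$, and
$\V(C_{n,m})=O_M(n)$ by the Efron--Stein inequality. Given the buckets and
their sizes, the characteristic function of $Z_n^M/\sqrt n$ is
\[
  \exp\Bigl(-\frac{y^2}{2n}\sum_{2\le m\le M}C_{n,m}\sigma_m^2+o(1)\Bigr),
\]
uniformly, since $\sum_mC_{n,m}\le n$. The sum in the exponent has mean
$A_n$ and variance $O_M(n)$. Hence
$\E\,e^{iyZ_n^M/\sqrt n}=e^{-y^2P_M(\log n)/2}+o(1)$. Let $M\to\infty$ and
use \eqref{approx}.
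\end{proof}

\begin{proof}[Proof of normality in Theorem~\ref{main}(a)]
In the model \eqref{rec}, the variable $X_n-\mu_n-Z_n^M$ depends only on
the buckets, their sizes and the tolls above them. It is therefore
orthogonal to $Z_n^M$, and its second moment is
\[
  \sigma_n^2-\V(Z_n^M)=n(P-P_M)(\log n)+o(n).
\]
Here $w\ge0$, so $P_M\uparrow P$ pointwise by Lemma~\ref{sum}(i) and
monotone convergence. By Dini's theorem the convergence is uniform, which
proves \eqref{approx}. Since $\min P>0$, the claim follows from
Proposition~\ref{bucket} by passing to subsequences along which
$P(\log n)$ converges.
\end{proof}

\subsection{Tolls depending on the whole subtrie}

The next theorem removes monotonicity and boundedness from the variance
asymptotics and the central limit theorem of \cite{J22}, for binary tries.
Its summability condition is analogous to that of Holmgren and Janson
\cite{HJ} for binary search trees.

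\begin{thm}\label{general}
\begin{itemize}
\item[(a)] Suppose that $R_t,\tilde\phi_2\in\sS$, that $v_n=o(n)$, and
that
\[
  \sum_{j\ge0}\ \sup_{2^j\le z\le2^{j+1}}\sqrt{\tilde v(z)/z}<\infty.
\]
Then the conclusions of Proposition~\ref{bucket} hold. In particular, they
hold whenever $\E(T_n^2)=O(n(\log n)^{-2-\ve})$ for some $\ve>0$.
\item[(b)] If $0\le\omega_m=O(m)$ and $\sum_m\omega_mm^{-3/2}=\infty$,
then there is a toll with $t_m=0$ and $v_m=\omega_m^2$ for $m\ge2$ such
that $\V(X_n)/n$ is unbounded. One may take $\omega_m=\sqrt m/\log m$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The deterministic toll $t_n$ satisfies the conditions of
Theorem~\ref{main}(a), and hence \eqref{approx}. Put
$\varphi_u^\circ:=(\varphi_u-t_{N_u})\mathbf{1}_{\{N_u>M\}}$. The variable
$X_n-\mu_n-Z_n^M$ differs from its counterpart for the toll $t_n$ by
$\sum_u\varphi_u^\circ$. The root contributes at most
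$\sqrt{v_n}=o(\sqrt n)$ to the $L^2$ norm of this sum.

Put $r:=1/\max\{p,q\}$, and divide the other words into the layers
$\mathcal{L}_j:=\{u:r^j\le np_u<r^{j+1}\}$, $j\in\mathbb{Z}$. No word of a
layer is a proper prefix of another. So the $\varphi_u^\circ$ within a
layer are orthogonal, and $\sum_{u\in\mathcal{L}_j}p_u\le1$. Let
$\tilde v_M$ be the Poisson generating function of
$v_m\mathbf{1}_{\{m>M\}}$. By \eqref{dom},
\[
  \Bigl\|\sum_{|u|\ge1}\varphi_u^\circ\Bigr\|_2
  \le C\sqrt n\sum_{j\in\mathbb{Z}}\ \sup_{r^j\le z\le r^{j+1}}
  \sqrt{\tilde v_M(z)/z}.
\]
The series is dominated by the same series for $\tilde v$, which converges
by the hypothesis and because $\tilde v(z)=O(z^2)$ at $0$. It therefore
tends to $0$ as $M\to\infty$, and \eqref{approx} follows.

In the special case, $\tilde g_2(z)=O(z(\log z)^{-2-\ve})$. By
\eqref{pars}, each of $\tilde v$, $R_t$ and $z(\tilde g_1')^2$ is at most
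$\tilde g_2$. So $R_t\in\sS$, the series condition holds, and \eqref{lin}
holds with $\gamma=0$. Theorems~\ref{nlogn}(a) and~\ref{main}(a), applied
to the toll $t_n$, give $\tilde\phi_2\in\sS$.

(b) Let $Y_n$ be the number of internal nodes, which has toll $1$. By
Theorems~\ref{nlogn}(a) and~\ref{main}(a), $\V(Y_m)\asymp m$ for $m\ge2$.
To a subtrie with $m\ge2$ keys and $Y$ internal nodes, assign the toll
$\omega_m(Y-\E Y_m)/\sqrt{\V(Y_m)}$. Conditioning on $N_u$ and on the trie
outside the subtrie at $u$ gives
\[
  \operatorname{Cov}(X_n,Y_n)=\sum_u\E(B_{N_u}),\qquad
  B_m:=\omega_m\sqrt{\V(Y_m)}\ge0.
\]
If $\V(X_n)=O(n)$, then this covariance is $O(n)$. Truncating $B$ at $M$
can only decrease the sum. By Proposition~\ref{transfer} and
Lemma~\ref{sum}(i), the truncated sum is asymptotic to $n$ times a
function in $\sP$ with mean value $h^{-1}\sum_{2\le m\le M}B_m/(m(m-1))$.
These means are thus bounded in $M$, which contradicts
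$\sum_m\omega_mm^{-3/2}=\infty$.
\end{proof}

\section{Conclusions}

For linear variance, the corrected Poissonized variance of the toll and
the function $\tilde\phi_2$ decide completely whether the periodic pattern
holds, once $\V(T_n)=o(n)$. Analytic continuation plays no role, because
the relevant terms are nonnegative. For variances of order $n\log n$, a
signed cross term appears, and the pattern depends on the arithmetic of
$\log p/\log q$. Theorem~\ref{main}(b) remains an exact criterion there.
We have turned it into an exact Diophantine condition for the external
path length and for the admissible class as a whole. For an arbitrary
individual admissible toll, a gap remains between the two explicit
conditions of Proposition~\ref{res}(b).

\end{document}
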